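# Schwarz symmetrization for a point interaction, and a short proof of the ground state theorem for the planar NLS with a point defect

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adami, Boni, Carlone and Tentarelli proved that the focusing subcritical NLS in the plane with a point defect has ground states of every mass. They also proved that these are singular at the defect and, up to a phase, positive, radial and decreasing. We give a short proof of the full theorem from textbook facts. The key observation is that ordinary Schwarz symmetrization, applied to the whole singular function, does not increase the quadratic form of the point interaction and preserves the modulus of the charge. Existence then follows by the direct method. Positivity, symmetry and the presence of the singularity follow together from one scalar Euler–Lagrange equation.

## 1. The theorem

Functions are complex valued and defined on $\mathbb R^2$, and $\|\cdot\|_r$ is the $L^r$ norm. For $\lambda>0$ let
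$$G_\lambda(x)=\frac1{2\pi}K_0(\sqrt\lambda\,|x|)$$
be the Green function of $-\Delta+\lambda$. We use its standard properties:

- $G_\lambda(x)$ is positive and strictly decreasing both in $|x|$ and in $\lambda$;
- $G_\lambda\in L^r$ for $1\le r<\infty$, and $\|G_\lambda\|_2^2=1/(4\pi\lambda)$;
- $G_\lambda\notin H^1$, while $G_\lambda-G_\nu\in H^2$ and $(G_\lambda-G_\nu)(0)=\frac1{4\pi}\log(\nu/\lambda)$.

The energy space $D=H^1\oplus\mathbb C\,G_\lambda$ therefore does not depend on $\lambda$. For every $\lambda>0$, each $v\in D$ decomposes uniquely as
$$v=\phi_\lambda+qG_\lambda,\qquad \phi_\lambda\in H^1,\quad q\in\mathbb C .$$
The *charge* $q=q(v)$ does not depend on $\lambda$.

Fix $\alpha\in\mathbb R$. With $\gamma$ denoting Euler's constant, put
$$\omega_0=4e^{-4\pi\alpha-2\gamma},\qquad \beta_\lambda=\alpha+\frac{\log(\sqrt\lambda/2)+\gamma}{2\pi}=\frac1{4\pi}\log\frac{\lambda}{\omega_0}.$$
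The quadratic form $Q$ of the point interaction is defined on $D$ by
$$Q(v)+\lambda\|v\|_2^2=\|\nabla\phi_\lambda\|_2^2+\lambda\|\phi_\lambda\|_2^2+\beta_\lambda|q|^2. \tag{1}$$
It is well known that every $\lambda>0$ gives the same value $Q(v)$; the computation is recalled in the Appendix. Set
$$E(v)=\frac12Q(v)-\frac1p\|v\|_p^p,\qquad D_\mu=\{v\in D:\|v\|_2^2=\mu\},\qquad \mathcal E(\mu)=\inf_{D_\mu}E .$$
A *ground state* of mass $\mu$ is a minimizer of $E$ on $D_\mu$.

**Theorem A** ([1, Theorem 1.5]). *Let $2<p<4$, $\alpha\in\mathbb R$ and $\mu>0$.*

*(i) There is a ground state of mass $\mu$.*

*(ii) Let $u=\phi_\lambda+qG_\lambda$ be any ground state of mass $\mu$, and let $\omega=\mu^{-1}(\|u\|_p^p-Q(u))$. Then $\omega>\omega_0$, and:*

- *(a) $q\neq0$, and $\phi_\lambda\not\equiv0$ for every $\lambda>0$;*
- *(b) after multiplication by a constant phase, $u$ is positive, radial and strictly decreasing, and $\phi_\lambda$ is positive for every $\lambda\ge\omega$.*

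For $\lambda=\omega$, the statement in [1] gives only $\phi_\omega\ge0$. Strict positivity is known from [5], and our proof gives it at no extra cost.

## 2. Previous proofs and what is new

Write $g^*$ for the symmetric decreasing rearrangement of $|g|$. The symmetrization used in the literature on this equation rearranges only the regular part:
$$\phi_\lambda+qG_\lambda\ \longmapsto\ \phi_\lambda^*+|q|G_\lambda . \tag{2}$$
This map does not preserve the mass, and [1, Remark 5.1] explains why that obstructs its direct use on $D_\mu$.

The proof in [1] accordingly has two separate parts.

- For (i), it compares $\mathcal E(\mu)$ with the energy of the soliton of the free NLS, deduces that the charges of a minimizing sequence stay away from zero, and excludes splitting of the mass by the Brezis–Lieb lemma.
- For (ii), it shows that ground states minimize the action on the Nehari manifold and analyses that second problem. It then passes to a third problem, with an $L^p$ constraint. There it applies (2), together with a new equality case for $\|g+h\|_p\le\|g^*+h^*\|_p$.

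Fukaya, Georgiev and Ikeda [5] independently treated the action problem. They used (2), the Almgren–Lieb inequality and the Brothers–Ziemer theorem. Georgiev, Michelangeli and Scandone [6] combined (2) with radial compactness for a Hartree problem at fixed frequency. The scheme of [1] was carried to dimension three in [2]. Rearrangements had been applied to the linear problem by Lotoreichik and Michelangeli [10]. At fixed frequency, positive solutions are now known to be radial and unique [3, 4].

The limitations of (2) persist in recent work. Pomponio and Watanabe [11] impose a monotonicity condition on the nonlinearity in order to rearrange. Ikeda and de Paula Ramos [7] note that symmetrization does not seem applicable to the defocusing problem, because (2) increases $L^p$ norms.

Symmetrization of the whole function is considered in the introduction of [5] and rejected there. We show that it does work.

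**Theorem B.** *If $v\in D$, then*
$$v^*\in D,\qquad q(v^*)=|q(v)|,\qquad Q(v^*)\le Q(v).$$

The reason is that $v^*$ is the limit of (2) as $\lambda\to\infty$. To our knowledge, Theorem B is new, and so is the resulting proof of Theorem A.

That proof stays within the original minimization problem. It does not use the free soliton, the Brezis–Lieb lemma, the Nehari manifold, rearrangement inequalities for sums, the Brothers–Ziemer theorem, moving planes, or any uniqueness theorem. No lemma of [1]–[7], [10] or [11] is assumed.

## 3. Standard facts

Besides the Sobolev embedding $H^1\subset L^r$ for $2\le r<\infty$, we use the following facts. Here $g,h\in L^2$.

- **(R1)** $\|g^*\|_r=\|g\|_r$ for $r\ge1$; $(|g|^s)^*=(g^*)^s$ for $s>0$; and $\|g^*-h^*\|_2\le\|g-h\|_2$. See [9, §3.3 and Theorem 3.5].
- **(R2)** *Hardy–Littlewood.* If $G\in L^2$ is positive, radial and strictly decreasing, then $\int G|g|\le\int Gg^*$, with equality only if $|g|=g^*$ a.e. See [9, Theorem 3.4].
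- **(R3)** *Pólya–Szegő.* If $g\in H^1$, then $g^*\in H^1$ and $\|\nabla g^*\|_2\le\|\nabla g\|_2$. See [9, §§6.17 and 7.17].
- **(S)** *Strauss.* The radial functions of $H^1(\mathbb R^2)$ embed compactly in $L^r$ for $2<r<\infty$. See [12].

We also record two immediate consequences of (1). Expanding $\|v\|_2^2=\|\phi_\lambda+qG_\lambda\|_2^2$ gives
$$Q(v)=\|\nabla\phi_\lambda\|_2^2-2\lambda\operatorname{Re}\Big(\bar q\int G_\lambda\phi_\lambda\Big)+\Big(\beta_\lambda-\frac1{4\pi}\Big)|q|^2 . \tag{3}$$
Next, fix $\kappa>\omega_0$, so that $\beta_\kappa>0$, and put
$$\|v\|_D^2=Q(v)+\kappa\|v\|_2^2 .$$
By (1), this norm makes $D$ a Hilbert space, isomorphic to $H^1\times\mathbb C$ through $v\mapsto(\phi_\kappa,q)$. In particular, $q$ is a bounded linear functional on $D$, and $D$ embeds continuously in $L^r$ for $2\le r<\infty$.

## 4. Proof of Theorem B

Write $v=\phi_\lambda+qG_\lambda$ and let $w_\lambda=\phi_\lambda^*+|q|G_\lambda$. By (R3), $w_\lambda$ belongs to $D$ and has charge $|q|$. Formula (3), with (R2) and (R3), gives
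$$Q(w_\lambda)\le Q(v)\qquad\text{for every }\lambda>0 .$$
By (R1),
$$\|w_\lambda-v^*\|_2\le\|\phi_\lambda^*-v^*\|_2+|q|\,\|G_\lambda\|_2\le2|q|\,\|G_\lambda\|_2\longrightarrow0\qquad(\lambda\to\infty).$$
Since $\|v^*\|_2=\|v\|_2$, these two facts give $\limsup_{\lambda\to\infty}\|w_\lambda\|_D\le\|v\|_D$.

Hence $w_\lambda$ converges weakly in $D$ along some sequence $\lambda\to\infty$. The weak limit must be the $L^2$ limit $v^*$. Therefore $v^*\in D$, $q(v^*)=|q|$ and $\|v^*\|_D\le\|v\|_D$. The last inequality says that $Q(v^*)\le Q(v)$. ∎

By Theorem B and (R1),
$$v\in D_\mu\quad\Longrightarrow\quad v^*\in D_\mu\ \text{ and }\ E(v^*)\le E(v). \tag{4}$$

## 5. Proof of Theorem A

### Part (i)

Let $v\in D_\mu$ be a multiple of $G_{\omega_0}$. Then (1) with $\lambda=\omega_0$ gives $Q(v)=-\omega_0\mu$, so
$$\mathcal E(\mu)<-\tfrac12\omega_0\mu<0. \tag{5}$$

Since $p<4$, we can choose $r>p$ so large that $\sigma=r(p-2)/(r-2)<2$. By Hölder's inequality, $\|v\|_p^p\le\|v\|_2^{p-\sigma}\|v\|_r^{\sigma}$. Hence
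$$E(v)\ge\tfrac12\|v\|_D^2-\tfrac12\kappa\mu-C\|v\|_D^{\sigma}\qquad(v\in D_\mu).$$
So $\mathcal E(\mu)$ is finite and minimizing sequences are bounded in $D$.

By (4) there is a minimizing sequence $v_n=\psi_n+q_nG_\kappa$ of radial functions. The $\psi_n$ are then radial too. Passing to a subsequence, $q_n\to q$ and $\psi_n\rightharpoonup\psi$ in $H^1$, and by (S), $\psi_n\to\psi$ in $L^p$.

Put $u=\psi+qG_\kappa$. Then $\|u\|_2^2\le\mu$ and $v_n\to u$ in $L^p$. Formula (3) with $\lambda=\kappa$ gives $Q(u)\le\liminf Q(v_n)$. Thus $E(u)\le\mathcal E(\mu)<0$, and in particular $u\ne0$. With $t=\sqrt\mu/\|u\|_2\ge1$ we get
$$\mathcal E(\mu)\le E(tu)\le t^2E(u)\le t^2\mathcal E(\mu).$$
Since $\mathcal E(\mu)<0$, this forces $t=1$. So $u$ is a ground state. ∎

### Part (ii)

Let $u$ be any ground state, and multiply it by a phase so that $q\ge0$.

**Step 1: $u$ and $u^*$ solve the same equation.** The functional $E$ is $C^1$ on $D$. By the Lagrange multiplier rule, $u$ is a critical point of $S_\omega=E+\frac\omega2\|\cdot\|_2^2$ for some real $\omega$. Differentiating in the direction $u$ gives
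$$\omega\mu=\|u\|_p^p-Q(u)=\Big(1-\frac2p\Big)\|u\|_p^p-2\mathcal E(\mu). \tag{6}$$
So $\omega$ is the number in the statement, and $\omega>\omega_0$ by (5).

By (4), $u^*$ is also a ground state. It has the same multiplier $\omega$ by (6), and the same charge $q$ by Theorem B.

**Step 2: $u=u^*$ and $q>0$.** By (1) with $\lambda=\omega$,
$$S_\omega(\phi+cG_\omega)=\tfrac12\big(\|\nabla\phi\|_2^2+\omega\|\phi\|_2^2+\beta_\omega|c|^2\big)-\tfrac1p\|\phi+cG_\omega\|_p^p .$$
Put $f=|u|^{p-2}u\in L^2$. Varying $\phi\in H^1$ and $c\in\mathbb C$ separately gives
$$(-\Delta+\omega)\phi_\omega=f,\qquad\qquad \beta_\omega q=\int G_\omega f. \tag{7}$$
Apply the second equation both to $u$ and to $u^*$, noting that $(u^*)^{p-1}=f^*$. With (R2) we obtain
$$\beta_\omega q=\int G_\omega\operatorname{Re}f\ \le\ \int G_\omega|f|\ \le\ \int G_\omega f^*=\beta_\omega q .$$
Both inequalities are therefore equalities. The first gives $f=|f|$, and the second gives $|f|=f^*$ by (R2). Thus $f=f^*$, that is, $u=u^*$. The last integral is positive, so $q>0$.

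**Step 3: the remaining assertions.** By the first equation in (7), $\phi_\omega=G_\omega*f$, which is continuous and positive everywhere.

It is also radial and nonincreasing. Indeed, by the layer cake formula, $G_\omega$ and $f$ are superpositions of indicator functions of centred discs, and the area common to two given discs is a nonincreasing function of the distance between their centres.

Hence $u=\phi_\omega+qG_\omega$ is positive, radial and strictly decreasing. Moreover,
$$\phi_\lambda=\phi_\omega+q(G_\omega-G_\lambda)\ge\phi_\omega>0\qquad\text{for }\lambda\ge\omega .$$
This proves (b).

Finally, suppose that $\phi_\lambda\equiv0$ for some $\lambda>0$, so that $u=qG_\lambda$. Away from the origin, (7) gives
$$u^{p-1}=(-\Delta+\omega)u=(\omega-\lambda)u .$$
Then $u$ is constant, which is false. Together with $q>0$, this proves (a). ∎

## 6. Complements

Nothing in this section is needed for Theorem A.

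### Action minimizers

The same argument proves the second theorem of [1], Theorem 1.11; see also [5]. Let $p>2$ and $\omega\in\mathbb R$, and let
$$N_\omega=\{v\in D\setminus\{0\}:\ Q(v)+\omega\|v\|_2^2=\|v\|_p^p\}.$$

**Corollary.** *The functional $S_\omega$ attains its infimum on $N_\omega$ if and only if $\omega>\omega_0$. Every minimizer has properties (a) and (b).*

*Proof.* Let $W(v)=(Q(v)+\omega\|v\|_2^2)/\|v\|_p^2$. The ray through $v\neq0$ meets $N_\omega$ exactly when $W(v)>0$. At the meeting point,
$$S_\omega=\Big(\frac12-\frac1p\Big)W(v)^{p/(p-2)}>0.$$

Suppose $\omega\le\omega_0$. The numerator of $W(G_\lambda)$ is $\beta_\lambda+(\omega-\lambda)/(4\pi\lambda)$. It is nonpositive at $\lambda=\omega_0$ and positive for large $\lambda$. By continuity, $W$ takes arbitrarily small positive values. So the infimum is $0$ and is not attained.

Suppose $\omega>\omega_0$, and take $\kappa=\omega$. The problem is then to minimize $W(v)=\|v\|_D^2/\|v\|_p^2$. By Theorem B there is a radial minimizing sequence with $\|v_n\|_p=1$. By (S), a subsequence converges weakly in $D$ and strongly in $L^p$, and its limit minimizes $W$.

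If $u\in N_\omega$ minimizes $W$, then so does $u^*$, by Theorem B. Hence $Q(u^*)=Q(u)$ and $u^*\in N_\omega$. A critical point of $W$ that lies on $N_\omega$ is a critical point of $S_\omega$. After fixing the phase so that $q\ge0$, Steps 2 and 3 apply word for word. ∎

### Scope of the method

Theorem B also holds in $\mathbb R^3$, where $G_\lambda=e^{-\sqrt\lambda|x|}/(4\pi|x|)$ and $\beta_\lambda=\alpha+\sqrt\lambda/(4\pi)$. One chooses $\kappa>0$ with $\beta_\kappa>0$ and replaces $1/(4\pi)$ in (3) by $\lambda\|G_\lambda\|_2^2$. The proof is otherwise unchanged, because $\|G_\lambda\|_2^2=1/(8\pi\sqrt\lambda)\to0$.

Since $v^*$ and $|v|$ are equimeasurable, symmetrization does not increase any functional $\frac12Q(v)-\int F(|v|)$ with $F(0)=0$ and $F(|v|)$ integrable. No sign or convexity condition on $F$ is needed.

Our existence proof treats only radial minimizing sequences. Compactness of arbitrary minimizing sequences, which [1, Appendix C] uses for orbital stability, is not part of Theorem A and is not reproved here.

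## Appendix: $Q$ does not depend on $\lambda$

Let $Q^\lambda(v)$ be the value defined by (1), and write $(g,h)=\operatorname{Re}\int\bar gh$. We have $\phi_\nu-\phi_\lambda=q(G_\lambda-G_\nu)\in H^2$ and $-\Delta(G_\lambda-G_\nu)=\nu G_\nu-\lambda G_\lambda$. Integrating by parts,
$$\|\nabla\phi_\nu\|_2^2-\|\nabla\phi_\lambda\|_2^2=\big(\nu qG_\nu-\lambda qG_\lambda,\ 2v-qG_\lambda-qG_\nu\big).$$
Also, for $s=\lambda$ and $s=\nu$,
$$s\big(\|\phi_s\|_2^2-\|v\|_2^2\big)=-\big(sqG_s,\ 2v-qG_s\big).$$
Combining these identities gives
$$Q^\nu(v)-Q^\lambda(v)=|q|^2\Big(\beta_\nu-\beta_\lambda-(\nu-\lambda)\int G_\lambda G_\nu\Big).$$
This vanishes, because by Plancherel's theorem
$$(\nu-\lambda)\int G_\lambda G_\nu=\frac1{4\pi}\int_0^\infty\frac{(\nu-\lambda)\,dt}{(t+\lambda)(t+\nu)}=\frac1{4\pi}\log\frac\nu\lambda=\beta_\nu-\beta_\lambda .$$

## Attribution of ideas

The map (2) comes from [1, 5]. The existence scheme of symmetrizing, passing to the limit and rescaling is classical [8, 12]. Obtaining symmetry from a strict rearrangement inequality for a term other than the gradient goes back to Lieb [8]. The equality case in (R2) also underlies [1, Proposition 2.4]. The exclusion of $\phi_\lambda\equiv0$ is a variant of the argument in [1, Proposition 5.2].
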